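\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage[margin=3.15cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Optimal bounds and QED corrections relating the
$\eta^{(\prime)}\to\pi^+\pi^-\gamma$ and $\eta^{(\prime)}\to\pi^+\pi^-l^+l^-$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing predictions for $\eta^{(\prime)}\to\pi^+\pi^-l^+l^-$ rest on particular hadronic amplitudes and on lowest-order QED. We derive instead a two-sided inequality that links the electron rate, the muon rate and the real-photon spectrum. It requires only a convexity property of the dependence on the photon virtuality, and it is optimal under this hypothesis. The box-anomaly correction $\delta^{(\prime)}$ and the $\eta$-$\eta'$ mixing parameters are not needed. The leptonic next-to-leading-order QED corrections are included, in closed form for electrons. For $\Gamma(\pi^+\pi^-e^+e^-)/\Gamma(\pi^+\pi^-\gamma)$ we find $6.33(2)\times10^{-3}$ for the $\eta$ and $7.45(7)\times10^{-3}$ for the $\eta'$, allowing a wide range of form-factor slopes. The latest BESIII rate for $\eta'\to\pi^+\pi^-e^+e^-$ lies $2.3$--$2.7$ standard deviations above the upper bound.
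\end{abstract}

\maketitle

\section{Introduction}

Volkov, Osipov, Nurlan and Pivovarov \cite{Volkov} have recently computed the decays $P\to\pi^+\pi^-l^+l^-$, $P=\eta,\eta'$, from a Nambu--Jona-Lasinio amplitude \cite{Osipov}. That amplitude contains a correction $\delta^{(\prime)}$ to the box anomaly, which they fit to the width of $P\to\pi^+\pi^-\gamma$. Here we determine how much can be said about the dilepton rates without choosing an amplitude. Lorentz invariance and parity leave a single form factor,
\begin{equation}
\label{F}
\langle\pi^+(p_+)\pi^-(p_-)|J_\mu|P\rangle
=e_{\mu\nu\alpha\beta}\,q^\nu p_+^\alpha p_-^\beta\,\mathcal F(s,\cos\theta,q^2).
\end{equation}
Here $J_\mu$ is the electromagnetic current including the charge $e$, $q$ is the photon momentum, $s=(p_++p_-)^2$, and $\theta$ is the angle between $\mathbf p_+$ and $\mathbf q$ in the dipion frame. We study the ratios
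\begin{equation}
\label{R}
R_l=\frac{\Gamma(P\to\pi^+\pi^-l^+l^-(\gamma))}{\Gamma(P\to\pi^+\pi^-\gamma)},\qquad l=e,\mu .
\end{equation}

The lowest-order theory of internal conversion is due to Kroll and Wada \cite{KW}, and was applied to $\eta$ decays by Jarlskog and Pilkuhn \cite{JP}. The form factor (\ref{F}) has since been described by vector-meson models \cite{Picciotto,Faessler,Petri}, by a chiral unitary approach \cite{Borasoy}, by large-$N_c$ chiral perturbation theory \cite{Bickert}, and by an Omn\`es representation with a factorized $q^2$ dependence \cite{Zillinger}. The predictions of \cite{Zillinger,Volkov} for the electron modes carry errors of $5$--$7\%$. They omit radiative corrections, and each adopts one form of the $q^2$ dependence.

The Dalitz decay of the $\pi^0$ is better understood. Lautrup and Smith \cite{LS} obtained the QED correction to its rate analytically. Husek, Goudzovski and Kampf \cite{HGK} showed that its ratio to the two-photon rate can be predicted very precisely even with a poorly known slope. Radiative corrections are also known for $\eta^{(\prime)}\to l^+l^-\gamma$ \cite{HKLN} and $\Sigma^0\to\Lambda e^+e^-$ \cite{HL}. We follow the strategy of \cite{LS,HGK}. In the present decays, however, the recoiling system is charged and has a continuous mass. Moreover, in the $\eta'$ decay $q^2$ reaches $0.46\,\mbox{GeV}^2$, where an expansion in the slope fails.

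The data make a model-independent treatment desirable. The latest branching ratios are
\begin{eqnarray}
\label{Be}
\mbox{Br}(\eta'\to\pi^+\pi^-e^+e^-)&=&2.45(2)(8)\times10^{-3}\qquad\mbox{\cite{BES24}},\\
\label{Bm1}
\mbox{Br}(\eta'\to\pi^+\pi^-\mu^+\mu^-)&=&2.16(12)(6)\times10^{-5}\qquad\mbox{\cite{BES24}},\\
\label{Bm2}
\mbox{Br}(\eta'\to\pi^+\pi^-\mu^+\mu^-)&=&2.73(14)(13)(14)\times10^{-5}\qquad\mbox{\cite{LHCb}}.
\end{eqnarray}
The value (\ref{Be}) is $11\%$ above the predictions of \cite{Zillinger,Volkov}. A calculation within one model cannot tell whether a different form factor would remove the difference.

Our main result, Eq.\,(\ref{main}), answers this question. Given the photon spectrum and $R_\mu$, it describes the full range of $R_e$ for a large class of form factors. To our knowledge neither this inequality nor the QED corrections to the ratios (\ref{R}) have been given before.

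In Sect.\,II we derive the inequality and its ingredients. Section III examines the hypothesis on the form factor, the QED terms that we only estimate, and the input spectra. The branching ratios are obtained in Sect.\,IV, and Sect.\,V summarizes the results.

\section{Origin of the relation between the three rates}

\subsection{Hadronic current}

Let $M$ be the mass of $P$, $\sigma_\pi=\sqrt{1-4m_\pi^2/s}$, and
\begin{equation}
\Delta=M-\sqrt s,\qquad \Sigma=M+\sqrt s,\qquad y=\Delta^2/\Sigma^2 .
\end{equation}
The K\"all\'en function is then $\lambda(M^2,s,q^2)=(M^2-s)^2\varphi$, with
\begin{equation}
\label{phi}
\varphi(s,q^2)=\left(1-\frac{q^2}{\Delta^2}\right)\left(1-\frac{q^2}{\Sigma^2}\right).
\end{equation}
We set $\varphi=0$ for $q^2>\Delta^2$. The largest virtuality is $q_m^2=(M-2m_\pi)^2$.

In the dipion frame, the square of (\ref{F}) summed over polarizations is $s\sigma_\pi^2\lambda\sin^2\theta\,|\mathcal F|^2/16$. The width for emitting a photon of squared mass $q^2$ is therefore
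\begin{equation}
\label{Gs}
\frac{d\Gamma^*(q^2)}{ds}=\frac{s\sigma_\pi^3\lambda^{3/2}}{6144\,\pi^3M^3}\,W(s,q^2),\qquad
W=\frac34\int_{-1}^1 d\cos\theta\,\sin^2\theta\,|\mathcal F|^2 .
\end{equation}
All partial waves are retained. Angular brackets will denote the average over the normalized $s$ spectrum of the real-photon decay. We define
\begin{equation}
\label{h}
G(q^2)=\langle\varphi^{3/2}\rangle,\qquad
h(q^2)=\frac{\Gamma^*(q^2)}{\Gamma^*(0)\,G(q^2)}
=\frac{\langle\varphi^{3/2}H\rangle}{\langle\varphi^{3/2}\rangle},\qquad
H=\frac{W(s,q^2)}{W(s,0)} .
\end{equation}
The function $G$ is fixed by the photon spectrum and decreases from $1$ to $0$. Everything else about the hadrons is contained in $h$, with $h(0)=1$. We define the slope $b$ by $h'(0)=2b$.

\subsection{QED corrections}

Throughout, $\alpha$ is the fine-structure constant. The corrections of relative order $\alpha$ form three gauge-invariant classes.

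(a) The first consists of the lepton vertex correction, radiation from the leptons, and vacuum polarization. We include this radiation at all energies, and let $q$ be the total momentum of the leptons and the photon they emit. The sum over these states at fixed $q$ is proportional to $q^\mu q^\nu-q^2g^{\mu\nu}$ times the spectral density of the photon propagator. By current conservation it contracts the hadronic tensor into $\Gamma^*(q^2)$.

(b) In the second class the additional photon couples only to the hadrons. We keep such real photons up to a small energy $\omega$ in the dipion frame, the same in the numerator and denominator of (\ref{R}). Events with a hard real photon and a soft bremsstrahlung pair are thus counted as radiative decays. This class only modifies $W$, and we include it in the definition of $W$.

(c) The third class consists of the two-photon-exchange graphs interfering with the Born graph, and of the interference between leptonic and hadronic radiation. In the squared amplitude the lepton line closes into a trace with three photon vertices. By Furry's theorem this trace is odd under the interchange of the $l^+$ and $l^-$ momenta. It therefore drops out of the rate, whatever the hadronic two-photon amplitude may be.

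Through relative order $\alpha$ we thus have
\begin{equation}
\label{master}
R_l=\int_{4m_l^2}^{q_m^2}\frac{dq^2}{q^2}\,\rho_l(q^2)\,G(q^2)\,h(q^2),\qquad
\rho_l=\frac{\alpha}{3\pi}\,\frac{r(\sigma_l)\,[1+\alpha f(\sigma_l)]}{|1-\Pi(q^2)|^2},
\end{equation}
where $\sigma_l=\sqrt{1-4m_l^2/q^2}$ and $r(\sigma)=\sigma(3-\sigma^2)/2$. Here $\Pi$ is the electron vacuum polarization with $\Pi(0)=0$. The muon and hadron loops are common to both modes and change the integrand by about half a percent at most, so we absorb them into $h$. At lowest order (\ref{master}) reproduces the rate formula of \cite{Volkov}.

The function $f$ is known exactly \cite{KS}. For muons we use Schwinger's interpolation \cite{Schwinger}, which is exact in the limits $\sigma\to0$ and $\sigma\to1$:
\begin{equation}
\label{f}
f(\sigma)\simeq\frac{\pi}{2\sigma}-\frac{3+\sigma}{4}\left(\frac\pi2-\frac{3}{4\pi}\right).
\end{equation}
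We write $R_l^0$ for the value of (\ref{master}) at $h=1$. It depends only on the photon spectrum.

\subsection{Closed form of $R_e^0$}

For electrons $\rho_e=-\mbox{Im}\,D/\pi$, where $D=1/(1-\Pi)-1$ is expanded through order $\alpha^2$. The two-loop result of \cite{KS} reads, for $|q^2|\gg m_e^2$,
\begin{equation}
\Pi=\frac{\alpha}{3\pi}\left(\ln\frac{-q^2}{m_e^2}-\frac53\right)
+\frac{\alpha^2}{\pi^2}\left(\frac14\ln\frac{-q^2}{m_e^2}+\zeta(3)-\frac5{24}\right).
\end{equation}
The function $D(q^2)/q^2$ is analytic in the cut plane, including the origin. Cauchy's theorem on the circle $|q^2|=Q^2$ gives
\begin{equation}
C(Q^2)\equiv\int_{4m_e^2}^{Q^2}\frac{dq^2}{q^2}\,\rho_e
=\frac1{2\pi}\int_{-\pi}^{\pi}d\chi\,D(-Q^2e^{i\chi}).
\end{equation}
Put $\ell=\ln(Q^2/m_e^2)-5/3$. On the circle $\ell$ becomes $\ell+i\chi$, and the mean of $\chi^2$ is $\pi^2/3$. With $D=\Pi+\Pi^2$ we find
\begin{equation}
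\label{C}
C=\frac{\alpha}{3\pi}\,\ell+\frac{\alpha^2}{\pi^2}
\left[\frac{\ell^2}{9}+\frac{\ell}{4}+\zeta(3)+\frac5{24}-\frac{\pi^2}{27}\right].
\end{equation}

Integration by parts gives $R_e^0=\int C\,(-dG)$, where $-dG$ is a probability measure. Hence only the first two moments of $\ell$ are needed. At fixed $s$, with $x=q^2/\Delta^2$, Euler's integral gives
\begin{eqnarray}
\int_0^1x^\nu\,(-d\varphi^{3/2})
&=&\nu\int_0^1dx\,x^{\nu-1}(1-x)^{3/2}(1-yx)^{3/2}\nonumber\\
&=&\frac{\Gamma(1+\nu)\Gamma(5/2)}{\Gamma(\nu+5/2)}\,
{}_2F_1\!\left(-\tfrac32,\nu;\nu+\tfrac52;y\right).
\end{eqnarray}
The first two logarithmic derivatives at $\nu=0$ yield the mean and variance of $\ell$:
\begin{equation}
\label{lv}
\bar\ell=2\ln\frac{2\Delta}{m_e}-\frac{13}{3}-\frac{3y}{5}+\frac{3y^2}{70}+O(y^3),\qquad
v=\frac{40}{9}-\frac{\pi^2}{3}+\frac{12y}{25}+O(y^2).
\end{equation}
Since $\langle y\rangle\simeq0.03$ for both mesons, these terms suffice. With $L_1=\langle\bar\ell\rangle$ and $L_2=\langle\bar\ell^{\,2}+v\rangle$ we obtain
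\begin{equation}
\label{Re0}
R_e^0=\frac{\alpha}{3\pi}L_1+\frac{\alpha^2}{\pi^2}
\left[\frac{L_2}{9}+\frac{L_1}{4}+\zeta(3)+\frac5{24}-\frac{\pi^2}{27}\right].
\end{equation}
The omitted mass corrections are of relative order $\langle m_e^2/\Delta^2\rangle<10^{-4}$.

The limit $s=0$ provides a check. There $\varphi^{3/2}=(1-x)^3$, so that $L_1=2\ln(M/m_e)-7/2$ and $v=49/36$. After doubling for the two photons, the coefficient of $\alpha^2/\pi^2$ in (\ref{Re0}) becomes
\[
\frac89\ln^2\frac{M}{m_e}-\frac{19}{9}\ln\frac{M}{m_e}+2\zeta(3)-\frac{2\pi^2}{27}+\frac{137}{81},
\]
which is the result of Lautrup and Smith \cite{LS} for $\pi^0\to e^+e^-\gamma$.

\subsection{The electron--muon inequality}

Our hypothesis on the hadronic dynamics is
\begin{equation}
\label{hyp}
u(q^2)\equiv\frac{h(q^2)-1}{q^2}\quad\mbox{is nondecreasing on } (0,q_m^2).
\end{equation}
Every convex $h$ has this property. Define $d\nu_l=\rho_l\,G\,dq^2$ and $N_l=\int d\nu_l$. Then
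\begin{equation}
\label{dR}
R_l-R_l^0=\int u\,d\nu_l,\qquad d\nu_\mu=\kappa\,d\nu_e,\qquad \kappa=\rho_\mu/\rho_e .
\end{equation}

The ratio $\kappa$ is also nondecreasing. It vanishes below the muon threshold, and $\Pi$ cancels in it. At lowest order its growth follows from
\begin{equation}
\frac{d\ln r}{d\ln q^2}=\frac{3z^2}{2(1-z)(2+z)},\qquad z=\frac{4m_l^2}{q^2},
\end{equation}
since the right-hand side increases with $z$, and hence with the lepton mass. The $O(\alpha)$ term does not change this. Above the muon threshold the electron factor $r(1+\alpha f)$ is constant to $10^{-6}$. For the muon factor, (\ref{f}) gives
\begin{equation}
\frac{d}{d\sigma}\,r(1+\alpha f)\ \ge\ \frac32(1-\sigma^2)-3.3\,\alpha .
\end{equation}
In the decay region the first term is at least $0.145$, six times the second. For the $\eta'$ the largest value of $\kappa$ is $\kappa_m=\kappa(q_m^2)=0.997$.

We now apply Chebyshev's integral identity \cite{HLP}:
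\begin{equation}
\label{cheb}
N_e(R_\mu-R_\mu^0)-N_\mu(R_e-R_e^0)
=\frac12\iint[u(t)-u(t')]\,[\kappa(t)-\kappa(t')]\,d\nu_e(t)\,d\nu_e(t').
\end{equation}
Both $u$ and $\kappa$ are nondecreasing, so the integrand is nonnegative. This bounds $R_e$ from above.

For the opposite direction, let $b_0$ be any lower limit on the slope. Then $u\ge2b_0$ by (\ref{hyp}), and
\begin{equation}
R_\mu-R_\mu^0-2b_0N_\mu=\int(u-2b_0)\,\kappa\,d\nu_e\le\kappa_m\,(R_e-R_e^0-2b_0N_e).
\end{equation}
The left-hand side is nonnegative, which is itself a lower bound on the muon rate. Combining the two steps, we arrive at
\begin{equation}
\label{main}
2b_0N_e+\frac{R_\mu-R_\mu^0-2b_0N_\mu}{\kappa_m}
\ \le\ R_e-R_e^0\ \le\
\frac{N_e}{N_\mu}\,(R_\mu-R_\mu^0).
\end{equation}

Neither bound can be improved. The upper one is attained when $h$ is linear. The lower one is approached by the convex functions $h=1+2b_0q^2+c\,\max(q^2-q_1^2,0)$ as $q_1^2\to q_m^2$, with $c\ge0$ adjusted to keep $R_\mu$ fixed. Convex combinations of these two types give every intermediate value of $R_e$ at the same $R_\mu$.

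The upper bound uses no information on the size of the slope. It limits the whole form-factor correction, including the region $q^2<4m_\mu^2$ to which muons have no access.

\section{General features of the approach}

{\it 1. The hypothesis.} We have not derived (\ref{hyp}) from QCD. It expresses the fact that the form factor rises toward the $\rho$ pole, which lies above the decay region. It can be tested on the dilepton mass spectrum, and it holds in the following cases.

(a) If $\mathcal F$ factorizes in $q^2$, then $h=H$, and convexity of $H$ is enough. This covers any product of poles above $q_m^2$, such as the narrow-width limit of the form factor in \cite{Zillinger}.

(b) Factorization is not necessary. It suffices that $U=(H-1)/q^2$ be nondecreasing in $q^2$ and nonincreasing in $s$. Indeed, $u(q^2)$ is the mean of $U$ over the photon spectrum reweighted by $\varphi^{3/2}$, and
\begin{equation}
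\frac{\partial^2\ln\varphi}{\partial\sqrt s\,\partial q^2}
=\frac{2\Sigma}{(\Sigma^2-q^2)^2}-\frac{2\Delta}{(\Delta^2-q^2)^2}<0,
\end{equation}
because $t/(t^2-q^2)^2$ decreases for $t^2>q^2$. For $q_2^2>q_1^2$ the ratio of the two weights is thus nonincreasing in $s$. By the identity used in (\ref{cheb}), changing the weight from $q_1^2$ to $q_2^2$ cannot lower the mean of $U(s,q_1^2)$. Replacing $U(s,q_1^2)$ by $U(s,q_2^2)$ cannot lower it either.

(c) The amplitude of \cite{Volkov} is proportional to $1-3/a+\delta+(3/a)F_V(s)\,m_\rho^2/(m_\rho^2-q^2)$, with $a\simeq1.9$ and a Breit--Wigner form of $F_V$. It gives
\begin{equation}
U=\frac{2\,\mbox{Re}K}{m_\rho^2-q^2}+\frac{|K|^2q^2}{(m_\rho^2-q^2)^2},\qquad
\frac1K=1-\xi+\xi\,\frac{s+im_\rho\Gamma_\rho(s)}{m_\rho^2},
\end{equation}
where $\xi=1-a(1+\delta)/3$. For the fitted values of $\delta^{(\prime)}$, $\xi\simeq0.47$ and $0.62$. The real and imaginary parts of $1/K$ are positive and increase with $s$, and the real part is the larger. Hence $\mbox{Re}K$ and $|K|^2$ are positive and decreasing, and (b) applies. The same holds for $\delta=0$, $a=2$, the hidden-symmetry amplitude of \cite{Picciotto}.

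{\it 2. Radiation from the pions.} Equation (\ref{master}) contains the corrections of class (b), but they could violate (\ref{hyp}) slightly. Their enhanced parts are the Coulomb term $\pi\alpha/(2\sigma_\pi)$ and the term in $\ln\omega$. Both arise from the eikonal current of the two pions and depend only on $s$. They therefore cancel in $H$, and enter only through the measured photon spectrum. The graph $P\to\gamma^*\gamma^*$ in which one photon creates the pions \cite{Holz} has the structure (\ref{F}), and its real-photon limit is also part of that spectrum.

What remains is a contribution to $h-1$ of order $\alpha/\pi$ that vanishes at $q^2=0$. It does not multiply $L_1$, so its natural relative size in $R_e$ is $\alpha/(\pi L_1)\simeq0.03\%$. We have not calculated it. We assign $0.1\%$ to this term and to higher orders together.

{\it 3. Photon spectra.} We use published fits only as representations of the data. In the variable $\Delta$ the spectrum is proportional to $(M^2-s)^3(s-4m_\pi^2)^{3/2}\,W(s,0)$.

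(a) For the $\eta$ we take the KLOE fit \cite{KLOE13}, $W\propto(1+\alpha_\eta s)^2|F_V|^2$ with $\alpha_\eta=1.32(13)\,\mbox{GeV}^{-2}$. In GeV units, $|F_V|=1+2.12s+2.13s^2+13.80s^3$ \cite{Stollenwerk}. Since $\partial L_1/\partial\alpha_\eta=-0.045\,\mbox{GeV}^2$, the fit error on $L_1$ is $0.006$. We enlarge it to $0.010$ to allow for deviations from the fitted shape.

(b) For the $\eta'$ we take the $\rho$-plus-contact fit of BESIII \cite{BES18}, $W\propto|BW_\rho(s)-0.282|^2$. Here $BW_\rho$ is the Gounaris--Sakurai function \cite{GS} with $BW_\rho(0)=1$, $m_\rho=774.34$ MeV and $\Gamma_\rho=150.85$ MeV. The fitted $\omega$ term changes $L_1$ by about $0.001$ and $R_\mu^0$ by about $1\%$, and we omit it.

This fit is not perfect: $\chi^2/{\rm ndf}=207/107$ for $10^6$ events. A $10\%$ change of the spectrum below $\sqrt s=0.6$ GeV moves $L_1$ by $0.013$ and $R_\mu^0$ by $5\%$. A shift of the mass scale by $0.75$ MeV moves $L_1$ by $0.007$. We assign errors of $0.020$ and $5\%$, respectively.

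\section{$\eta^{(\prime)}\to\pi^+\pi^-l^+l^-$ decays}

The averages can be evaluated by hand with the trapezoidal rule. The weights are listed in Table\,\ref{t1}, together with the muon integrals
\begin{equation}
k_n(s)=\int_{4m_\mu^2}^{\Delta^2}\frac{dq^2}{q^2}\,(q^2)^n\,r(\sigma_\mu)\,\varphi^{3/2},
\end{equation}
obtained by three- or four-point Gauss--Chebyshev quadrature in $\sqrt{q^2}$. As a check, the same grid gives $7.44\times10^{-3}$ for the ratio of the pure contact and pure $\rho$ rates. The branching ratios quoted in \cite{BES18} give $7.35(27)\times10^{-3}$, with the statistical error.

\begin{table}[t]
\caption{Normalized weights $w_j$ of the photon spectra at $\Delta=0.025j$ GeV ($\eta$) and $\Delta=0.05j$ GeV ($\eta'$), and the muon integrals on the $\eta'$ grid.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$j$ & $w_j^{\eta}$ [\%] & $w_j^{\eta'}$ [\%] & $k_0$ & $k_1$ [GeV$^2$]\\ \hline
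1 & 1.09 & 0.20 & 0 & 0\\
2 & 5.34 & 2.22 & 0 & 0\\
3 & 10.93 & 10.89 & 0 & 0\\
4 & 15.50 & 26.88 & 0 & 0\\
5 & 17.69 & 24.57 & 0.0087 & 0.00044\\
6 & 17.20 & 14.98 & 0.0621 & 0.00366\\
7 & 14.49 & 8.86 & 0.153 & 0.0103\\
8 & 10.34 & 5.29 & 0.263 & 0.0200\\
9 & 5.73 & 3.11 & 0.380 & 0.0322\\
10 & 1.70 & 1.73 & 0.497 & 0.0465\\
11 & & 0.86 & 0.609 & 0.0624\\
12 & & 0.34 & 0.713 & 0.0795\\
13 & & 0.06 & 0.809 & 0.0972
\end{tabular}
\end{ruledtabular}
\end{table}

For the $\eta$ and $\eta'$, respectively, we find $\langle\ln(\Delta/\mbox{GeV})\rangle=-2.062$ and $-1.403$, and $\langle y\rangle=0.025$ and $0.031$. Equations (\ref{lv}) and (\ref{Re0}) then give
\begin{eqnarray}
\label{n1}
\eta:&& L_1=8.072(10),\quad L_2=67.0,\quad 10^3R_e^0=6.2497+0.0567=6.306(8),\\
\label{n2}
\eta':&& L_1=9.387(20),\quad L_2=89.7,\quad 10^3R_e^0=7.2681+0.0721=7.340(16).
\end{eqnarray}
The second terms are the QED corrections, $0.9\%$ and $1.0\%$.

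At lowest order $N_e=(\alpha/3\pi)\langle\Delta^2(2/5-6y/35+\ldots)\rangle$. The average equals $0.00845\,\mbox{GeV}^2$ for the $\eta$ and $0.0298\,\mbox{GeV}^2$ for the $\eta'$. Including the QED factors $1.015$ and $1.016$ from (\ref{master}),
\begin{equation}
N_e^\eta=6.64\times10^{-6}\,\mbox{GeV}^2,\qquad N_e^{\eta'}=2.35\times10^{-5}\,\mbox{GeV}^2 .
\end{equation}

For $\eta'\to\pi^+\pi^-\mu^+\mu^-$, Table\,\ref{t1} gives $\langle k_0\rangle=0.0674$ and $\langle k_1\rangle=5.29\times10^{-3}\,\mbox{GeV}^2$. The mean of $1/\sigma_\mu$ is $2.05$, so the term $\alpha f$ raises $R_\mu^0$ by $1.5\%$. Vacuum polarization adds $1.7\%$. For $N_\mu$ the total correction is $2.9\%$. Thus
\begin{equation}
\label{n3}
R_\mu^0=5.39(28)\times10^{-5},\qquad N_\mu=4.22\times10^{-6}\,\mbox{GeV}^2,\qquad N_e/N_\mu=5.57 .
\end{equation}

We normalize with $\mbox{Br}(\eta\to\pi^+\pi^-\gamma)=4.28(7)\%$ and $\mbox{Br}(\eta'\to\pi^+\pi^-\gamma)=29.5(4)\%$ \cite{PDG}. The two muon measurements (\ref{Bm1}) and (\ref{Bm2}) differ by $2.1$ standard deviations. Their average is $2.30(24)\times10^{-5}$, with the error scaled by this factor, so that $R_\mu=7.8(8)\times10^{-5}$. The inequality (\ref{main}) with $b_0=0$ becomes
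\begin{equation}
\label{band}
7.36(2)\ \le\ 10^3R_e^{\eta'}\ \le\ 7.47(5).
\end{equation}
The upper limit would be $7.45(4)$ with (\ref{Bm1}) alone and $7.56(5)$ with (\ref{Bm2}) alone.

The slopes fitted by BESIII \cite{BES24,BES25}, and those of the amplitudes in \cite{Zillinger,Volkov}, lie between $1$ and $3\,\mbox{GeV}^{-2}$. With $b_0=1\,\mbox{GeV}^{-2}$ the lower limit rises to $7.40(2)$. The envelope of the two limits and their errors is
\begin{equation}
\label{resp}
R_e^{\eta'}=7.45(7)\times10^{-3}.
\end{equation}

The measurement (\ref{Be}) corresponds to $R_e^{\eta'}=8.31(30)\times10^{-3}$, which is $2.7\sigma$ above the upper limit in (\ref{band}). With the BESIII normalization $\mbox{Br}(\eta'\to\pi^+\pi^-\gamma)=29.90(55)\%$ \cite{BES19} the excess is $2.3\sigma$. To reach the central value, a form factor obeying (\ref{hyp}) would need $\mbox{Br}(\eta'\to\pi^+\pi^-\mu^+\mu^-)\ge6.7\times10^{-5}$, about three times the observed average. The earlier direct measurement of the ratio, $7.2(4)(5)\times10^{-3}$ \cite{BES13}, agrees with (\ref{resp}).

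For the $\eta$ the muon mode has not been seen, and the present limits \cite{BES25,LHCb} are too weak to be useful in (\ref{main}). Here, however, $q^2\le0.072\,\mbox{GeV}^2$, and we can afford to assume only
\begin{equation}
\label{range}
1+2b_0q^2\le h\le(1-b_1q^2)^{-2},\qquad b_0=1\,\mbox{GeV}^{-2},\quad b_1=3\,\mbox{GeV}^{-2}.
\end{equation}
By (\ref{dR}), $R_e-R_e^0$ then lies between $1.3\times10^{-5}$ and $4.2\times10^{-5}$. Hence
\begin{equation}
\label{rese}
R_e^\eta=6.334(14)_{h}(8)_{\rm spectrum}(6)_{\rm QED}\times10^{-3}.
\end{equation}

The decay $\eta\to\pi^+\pi^-\mu^+\mu^-$ releases only $T=57.4$ MeV, and the grid of Table\,\ref{t1} is too coarse for it. We put $\sqrt s=2m_\pi+Tx_1$ and $\sqrt{q^2}=2m_\mu+Tx_2$. The integrand is then $x_1^{3/2}x_2^{1/2}(1-x_1-x_2)^{3/2}$ times a smooth function. We expand this function about the mean point $(5/13,3/13)$, where the second-order term contributes $1.0\%$. This gives $\langle k_0\rangle=1.579\times10^{-4}$, with a mean $q^2$ of $0.050\,\mbox{GeV}^2$.

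The muons are slow, the mean of $1/\sigma_\mu$ being $4.0$. The term $\alpha f$ therefore adds $3.7\%$, and vacuum polarization adds $1.6\%$. We obtain
\begin{equation}
\label{resm}
R_\mu^\eta\simeq1.29(3)\times10^{-7}\;h(0.050\,\mbox{GeV}^2).
\end{equation}
The error covers $\alpha_\eta$ and the extrapolation of the spectrum toward threshold. The range (\ref{range}) gives $1.60(19)\times10^{-7}$.

\begin{table}[t]
\caption{Branching ratios. The entry for $\eta'\to\pi^+\pi^-\mu^+\mu^-$ is the lower bound $R_\mu\ge R_\mu^0+2b_0N_\mu$ with $b_0=1\,\mbox{GeV}^{-2}$. The measured rate of this mode is an input for $\eta'\to\pi^+\pi^-e^+e^-$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Mode & Unit & This work & \cite{Volkov} & \cite{Zillinger} & Experiment\\ \hline
$\eta\to\pi^+\pi^-e^+e^-$ & $10^{-4}$ & $2.71(5)$ & $2.69(15)$ & $2.65(17)$ & $2.68(11)$ \cite{KLOE09}\\
 & & & & & $3.07(22)$ \cite{BES25}\\
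$\eta'\to\pi^+\pi^-e^+e^-$ & $10^{-3}$ & $2.20(4)$ & $2.20(10)$ & $2.21(15)$ & $2.45(8)$ \cite{BES24}\\
$\eta\to\pi^+\pi^-\mu^+\mu^-$ & $10^{-9}$ & $6.9(8)$ & $7.26(46)$ & $6.36(39)$ & $<400$ \cite{BES25}\\
$\eta'\to\pi^+\pi^-\mu^+\mu^-$ & $10^{-5}$ & $\ge1.84(10)$ & $1.90(26)$ & $2.25(14)$ & $2.16(13)$ \cite{BES24}\\
 & & & & & $2.73(24)$ \cite{LHCb}
\end{tabular}
\end{ruledtabular}
\end{table}

The branching ratios are collected in Table\,\ref{t2}. For electrons our central values agree with the earlier ones, and the errors are smaller by a factor of about three. Much of this reduction comes from normalizing to the radiative branching ratio, whose error now dominates. The theoretical gain lies in the ratios (\ref{resp}) and (\ref{rese}), which include the QED corrections and hold for a whole class of amplitudes. For $\eta\to\pi^+\pi^-\mu^+\mu^-$ our error is larger than the earlier ones, because it covers the range (\ref{range}).

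We can also quantify the role of $\delta$. In \cite{Volkov} the slope of the spectrum is $\alpha_\eta=[3/(a(1+\delta))-1]/m_\rho^2$. Changing $\delta$ from $0$ to $-0.15$ raises it by about $0.5\,\mbox{GeV}^{-2}$ and lowers $L_1$ by about $0.02$. The resulting change of $R_e^\eta$ is at most about $0.3\%$. Once the radiative width has been fitted, the agreement of the electron rate with experiment is therefore not a test of $\delta$.

\section{Conclusions}

We have related the decays $\eta^{(\prime)}\to\pi^+\pi^-l^+l^-$ to the measured radiative decays without specifying a hadronic amplitude. The results are as follows.

1. Under the hypothesis (\ref{hyp}), the electron and muon rates satisfy the optimal inequality (\ref{main}). Its coefficients depend only on the real-photon spectrum. For the $\eta'$, the upper bound reads
\[
R_e\le7.340\times10^{-3}+5.57\,(R_\mu-5.39\times10^{-5}),
\]
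with the errors given in (\ref{n2}) and (\ref{n3}).

2. The leptonic QED correction to the electron rate is expressed by (\ref{Re0}) through two logarithmic moments of the photon spectrum. It amounts to about $1\%$. The corrections to the muon rates are about $5\%$ for the $\eta$ and $3\%$ for the $\eta'$. The lepton--hadron interference vanishes. The remaining hadronic radiative term has been estimated but not calculated.

3. The ratios $R_e^\eta=6.33(2)\times10^{-3}$ and $R_e^{\eta'}=7.45(7)\times10^{-3}$ are determined to $0.3\%$ and $0.9\%$. The first assumes the range (\ref{range}). The second assumes (\ref{hyp}) and $b\ge1\,\mbox{GeV}^{-2}$, and uses the measured muon rate.

4. No form factor obeying (\ref{hyp}) reproduces the central values of the measured $\eta'$ electron and muon rates together. The excess in the electron mode, $2.3$--$2.7\sigma$, is not conclusive. A direct measurement of $R_e^{\eta'}$ to $1\%$ would settle it.

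\end{document}
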